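\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\sO}{\mathscr O}
\newcommand{\sH}{\mathscr H}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fU}{\mathfrak U}
\newcommand{\an}{{\rm an}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\relint}{relint}
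\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\title{Smooth functions and fiber integrals on Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a piecewise smooth function on a Berkovich space is smooth in the sense of Chambert-Loir and Ducros if and only if its first order part at every point is a linear combination of logarithms of absolute values of analytic functions. No condition on higher derivatives is needed. We deduce that integrating a smooth form of fiberwise top degree along a proper flat morphism gives a smooth function, even across singular fibers. In particular, norms and Deligne pairings of smooth metrics are smooth. Over $\mathbb C_p$ we obtain a regularity theorem for $d'd''$. We also determine when the canonical metric of an abelian variety is a $\delta$-metric, answering a question of Gubler, Jell and Rabinoff.
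\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The real differential forms of Chambert-Loir and Ducros \cite{CLD} are meant to play, at a finite place, the role that $C^\infty$-forms play at an infinite place. They can be multiplied, differentiated, pulled back and integrated. Arakelov theory also needs direct images, since norms, Deligne pairings and heights in families are computed by integrating along fibers. To remain inside the calculus, one has to know that the result is smooth.

The difficulty lies in the definition. Let $X$ be a good strictly analytic space over a field $K$, complete for a non-trivial valuation $v=-\log|\cdot|$. A function on $X$ is \emph{smooth} if it can locally be written as $\varphi(v(g_1),\dots,v(g_N))$, with $\varphi\in C^\infty(\R^N)$ and invertible analytic functions $g_i$. A function produced by a construction usually comes with such a presentation in which $\varphi$ is only \emph{piecewise} smooth. One then has to decide whether some other choice of the $g_i$ removes the singularities. Sometimes none does. Gubler, Jell and Rabinoff \cite{GJR} showed that this happens for the canonical tropicalization of an abelian variety, and they introduced the larger class of weakly smooth functions and forms.

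In this paper we give a test for smoothness and apply it to direct images. The notation and the facts that we quote are collected in Section~\ref{sec:pre}.

\subsection{A First Order Criterion}
Let $f=\varphi(v(g_1),\dots,v(g_N))$ be piecewise smooth near $x$. Replacing $\varphi$ on each piece by its Taylor polynomial of order one gives a piecewise linear germ $D_xf$, which depends only on $f$. We call a germ \emph{linear} if it has the form $\sum\lambda_i v(h_i)$ with $\lambda_i\in\R$ and $h_i\in\sO_{X,x}^\times$.

\begin{ithm}\label{A}
A piecewise smooth function $f$ on $X$ is smooth if and only if $D_xf$ is linear for every $x\in X$.
\end{ithm}

Thus a jump in the second or a higher derivative is never an obstruction. The simplest instance is the identity
\[
\max\{v(z),0\}^2=-v(z)\,v(1-z^{-1}).
\]
The space $X$ may be singular and may have a boundary. Theorem~\ref{A} is proved in Section~\ref{sec:crit}.

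\subsection{Splines}
The heart of the proof is a generalization of the identity above. A \emph{spline} is a continuous function on $\R^N$ which is polynomial on each cone of a complete rational fan.

\begin{ithm}\label{B}
Let $f$ be a spline of class $C^1$ on $\R^N$. There are non-zero $p_1,\dots,p_m\in K[z_1,\dots,z_N]$ and a real polynomial $P$ such that
\[
f(v(z_1),\dots,v(z_N))=P(v(p_1),\dots,v(p_m))
\]
at all points of $\Gm^{N,\an}$ where no $p_i$ vanishes.
\end{ithm}

We prove this in Section~\ref{sec:spl}. The relation between $v(z)$ and $v(1-z)$ forces $\mathrm{GL}_N(\Q)$ to act on the space of obstructions through the character $|\det|$, and a dissection argument shows that such a space is zero. In Section~\ref{sec:ext} we pass from $\R^N$ to tropical varieties by an extension theorem of Whitney type.

\subsection{Traces and Fiber Integrals}
Our main application is proved in Section~\ref{sec:fib}.

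\begin{ithm}\label{C}
Let $\pi\colon X\to S$ be a flat morphism without boundary whose fibers have pure dimension $n$. Let $\omega$ be a smooth $(n,n)$-form on $X$ whose support is proper over $S$. Then
\[
s\longmapsto\int_{X_s}\omega
\]
is a smooth function on $S$.
\end{ithm}

This applies to every proper flat morphism of pure relative dimension, with no condition on the singularities of the fibers. The complex analogue is false. The trace of $|z|^2$ under $w=z^2$ is $2|w|$, and near a singular fiber one has in general only an asymptotic expansion \cite{Bar}. It follows from Theorem~\ref{C} that smoothness descends along finite flat and \'etale covers (Corollary~\ref{cor:descent}), and that norms and Deligne pairings of smooth metrics are smooth (Corollary~\ref{cor:deligne}).

\subsection{Regularity}
A piecewise smooth function $f$ defines a current $[f]$. Differentiating piece by piece gives a piecewise smooth form $d'_{\rm P}d''_{\rm P}f$. Over $\mathbb C_p$, comparing the two detects smoothness. This is shown in Section~\ref{sec:reg}.

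\begin{ithm}\label{D}
Suppose that $K$ is algebraically closed with residue field $\overline{\mathbb F}_p$, and that $X$ is reduced, equidimensional and without boundary. A piecewise smooth function $f$ on $X$ is smooth if and only if $d'd''[f]=[d'_{\rm P}d''_{\rm P}f]$.
\end{ithm}

\subsection{Weakly Smooth Functions and Abelian Varieties}
Over larger residue fields, the weakly smooth functions of \cite{GJR} behave differently. In Section~\ref{sec:ex} we show that they are not stable under traces and do not descend along finite \'etale maps. We also settle the question, left open in \cite[\S16]{GJR}, whether canonical metrics are $\delta$-metrics in the sense of Gubler and K\"unnemann \cite{GK}.

\begin{ithm}\label{E}
Let $A$ be an abelian variety over an algebraically closed $K$. A canonical metric on an ample line bundle of $A$ is a $\delta$-metric if and only if the semiabelian reduction of $A$ has a torsion extension class. In particular, it is not always a $\delta$-metric.
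\end{ithm}

\subsection{Earlier Work and Scope}
Burgos Gil, Gubler, Jell and K\"unnemann \cite[\S2.3]{BGJK} observed that a smooth function on a torus can be the pull-back of a non-smooth function on $\R^N$. The gap between harmonic and linear functions goes back to Thuillier \cite{Thu}. The earlier results on fiber integrals of which we are aware concern continuity: see \cite{CLD} for tropicalizations in families, and \cite{BE,YZ} for norms and Deligne pairings. Norms of piecewise linear functions are treated in \cite[\S5]{GJR}. In Section~\ref{sec:spl} we borrow the Brianchon--Gram relation and the comparison of dilation weights from the theory of valuations on polytopes \cite{McM}. Directional integration and knot insertion come from the theory of B-splines \cite{Dah}.

All our direct images are functions. We do not prove that a smooth form of bidegree $(n+p,n+q)$ has a smooth direct image when $p+q>0$, and we prove nothing about finiteness or duality for Dolbeault cohomology.

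\section{Prerequisites}\label{sec:pre}

\subsection{Notation}
We write $k$ for the residue field of $K$, we set $\Gamma=v(K^\times)$, and we let $\sqrt\Gamma$ be its divisible hull. Analytic spaces are good, strictly analytic and Hausdorff \cite{Ber}. The completed residue field at $x$ is $\sH(x)$, and its residue field is $\widetilde\sH(x)$. A \emph{$(\Z,\Gamma)$-polytope} is a polytope defined by inequalities with integer slopes and constants in $\Gamma$. Fans are finite, and $\R\tau$ is the linear span of a cone $\tau$. A function on a polyhedron is smooth if it extends to a $C^\infty$-function on the ambient space.

\subsection{Functions}\label{functions}
A \emph{chart} on a compact strictly analytic domain $W$ is a map
\[
T=(v(g_1),\dots,v(g_N))\colon W\to\R^N,\qquad g_i\in\sO(W)^\times .
\]
A function is \emph{piecewise linear} (PL) if it is G-locally of the form $v(g)$ with $g$ invertible. The image of $W$ under a tuple of PL functions is a finite union of $(\Z,\Gamma)$-polytopes of dimension at most $\dim W$ \cite[Theorem~3.2]{Duc12}.

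A function is \emph{piecewise smooth} if, on a neighborhood $W$ of each point, it equals $\varphi\circ T$ for a chart $T$ and a function $\varphi$ which is smooth on each cell of a $(\Z,\Gamma)$-polytopal complex with support $T(W)$. This is equivalent to being G-locally smooth \cite[\S\S8,\,10]{GJR}. In particular, finitely many PL functions factor through a common chart near any given point. We use smooth partitions of unity freely \cite[\S3.3]{CLD}.

\subsection{Conical Charts and Differentials}\label{conical}
Let $f=\varphi\circ T$ be piecewise smooth on an affinoid neighborhood $W$ of $x$. The smallest cell containing $T(x)$ has its vertices in $(\sqrt\Gamma)^N$. Replacing $g_i$ by $g_i^n/a_i$ with suitable $n\ge1$ and $a_i\in K^\times$, we move one of these vertices to the origin. Then $T(W)$ agrees near $T(x)$ with the support of a rational fan $\Sigma$, which we may take to be simplicial. We multiply $\varphi$ by a cutoff function and replace $W$ by the preimage of a small box. After this, $\varphi$ is defined on all of $|\Sigma|\supset T(W)$ and is smooth on each cone. We call this a \emph{conical chart} for $f$ at $x$.

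The Taylor polynomials of order one of $\varphi$ at $T(x)$, taken on the cells containing $T(x)$, glue to a continuous function. Its composition with $T$ is the germ $D_xf$. Passing to the product of two charts shows that $D_xf$ does not depend on the chart. It commutes with pull-back, and it is linear if $f$ is smooth.

\subsection{Formal Models}\label{models}
Let $\fW$ be a formal model of a compact space $W$. The reduction map $\red\colon W\to\fW_s$ is surjective. Every compact strictly analytic domain of $W$ is the generic fiber of an open subset of an admissible blowup of $\fW$ \cite[\S8.4]{Bos}.

A PL function $e$ is \emph{determined on $\fW$} if there is a finite affine open cover $\{\fU_\beta\}$, with generic fibers $U_\beta$, such that $e=v(\gamma_\beta)$ on $U_\beta$, where $\gamma_\beta\in\sO(U_\beta)^\times$ and $\gamma_\alpha/\gamma_\beta\in\sO(\fU_\alpha\cap\fU_\beta)^\times$. These ratios define a line bundle on $\fW$. Finitely many PL functions are determined on a common model \cite[\S5]{GJR}.

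We need one consequence of Temkin's reduction of germs \cite[\S2]{Tem}. Let $y$ be a point of the generic fiber $U$ of $\Spf A$, and let $g\in\sO_{U,y}$ with $|g(y)|=1$. Then
\begin{equation}\label{integral}
|g|=1\text{ near }y\iff \tilde g(y)^{\pm1}\in\widetilde\sH(y)\text{ are integral over the image of }A.
\end{equation}

\subsection{Residues}\label{residues}
The following is taken from \cite[\S6]{CLD} and \cite[\S\S6,\,7]{GJR}. Let $W$ be a compact neighborhood of $x$, and let $e$ be a real linear combination of PL functions determined on $\fW$. Let $Z$ be the closure of $\red(x)$. It is proper if $x\notin\partial X$. The line bundles above give a class $L_e\in\Pic(Z)\otimes\R$.

The \emph{residue} of $e$ at $x$ is the image of $L_e$ in the direct limit of the spaces $\Pic(Z')\otimes\R$. Here $Z'$ runs over the varieties which are proper and dominant over $Z$, with function field in $\widetilde\sH(x)$. The residue depends only on the germ of $e$ and commutes with pull-back. Every line bundle on some $Z'$ is the residue of a PL germ. The residue vanishes if and only if $e$ is linear at $x$. If moreover $e$ is PL, then a positive multiple of $e$ has the form $v(g)$ near $x$.

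The function $e$ is \emph{harmonic} at $x$ if and only if $L_e$ has degree zero on every proper curve in $Z$. A function is \emph{weakly smooth} if it is locally a $C^\infty$-function of finitely many harmonic PL functions.

\section{Splines}\label{sec:spl}

In this section we prove Theorem~\ref{B}. We start with a way to produce $C^1$ splines. A spline is \emph{transversal} to $\xi\in\Q^N\setminus\{0\}$ if it is polynomial on the chambers of a finite arrangement of rational linear hyperplanes, none of which contains $\xi$.

\begin{lem}\label{lem:int}
Let $w$ be a spline which is transversal to $\xi$ or of class $C^1$. Then
\[
(x,t)\longmapsto\int_0^t w(x-s\xi)\,ds
\]
is a $C^1$ spline on $\R^{N+1}$.
\end{lem}

\begin{proof}
The times at which $x-s\xi$ crosses a wall are rational linear functions of $x$. The integral is polynomial wherever these times, $0$ and $t$ are in a fixed order. Its $t$-derivative is continuous. If $w$ is $C^1$, so are the $x$-derivatives.

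If $w$ is transversal, then for every $x$ the point $x-s\xi$ lies on a wall for only finitely many $s$. As $w$ is locally Lipschitz, dominated convergence shows that we may differentiate in $x$ under the integral sign, and that the result is continuous.
\end{proof}

\subsection{Representable Splines}\label{repr}
Call a function on $\Gm^{N,\an}$ \emph{representable} if, on a dense Zariski open subset, it is a real polynomial in finitely many $v(p)$ with $p\in K(z_1,\dots,z_N)^\times$. Such functions form an $\R$-algebra, and they are stable under pull-back by dominant rational maps. A spline $f$ is representable if $f(v(z_1),\dots,v(z_N))$ is. We must show that all $C^1$ splines are representable.

The homogeneous components of a $C^1$ spline are linear combinations of its dilates, so they are $C^1$. Let $\mathcal C_d$ be the space of $C^1$ splines on $\R^N$ which are homogeneous of degree $d$. Let $Q_d$ be its quotient by the representable ones, and write $[f]$ for the class of $f$. Using monomial maps and homogeneity, we see that representable homogeneous splines are stable under pull-back by surjective rational linear maps. Hence $\mathrm{GL}_N(\Q)$ acts on $Q_d$.

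We prove $Q_d=0$ by induction on $N$, the case $N=0$ being trivial. Call $f\in\mathcal C_d$ a \emph{cylinder} if there is $u\in\Q^N\setminus\{0\}$ such that $t\mapsto f(x+tu)$ is a polynomial for every $x$. In suitable rational coordinates we then have $f=\sum_j x_1^jf_j(x_2,\dots,x_N)$. The $f_j$ are homogeneous splines, and they are $C^1$ by Lagrange interpolation in $x_1$. So the induction hypothesis gives
\begin{equation}\label{cyl}
[f]=0\quad\text{for every cylinder }f\in\mathcal C_d .
\end{equation}

\begin{lem}\label{lem:half}
Let $f\in\mathcal C_d$ and let $\lambda\neq0$ be a rational linear form. There is a representable $F\in\mathcal C_d$ which equals $f$ on $\{\lambda\le0\}$.
\end{lem}

\begin{proof}
Choose a complete simplicial rational fan such that $\lambda$ has constant sign on each cone and $f$ is a polynomial $f_\tau$ on each maximal cone $\tau$. For a non-zero cone $\sigma$, let $f^\sigma$ be the function which equals $f_\tau$ on $\tau+\R\sigma$ for all maximal $\tau\supset\sigma$. It is polynomial along $\R\sigma$ and agrees with $f$ on the star of $\sigma$. For $u\in\relint\sigma$, interpolation expresses $f^\sigma(x)$, locally in $x$, as a fixed linear combination of values $f(x+t_ju)$ with $t_j$ large. Thus $f^\sigma$ lies in $\mathcal C_d$ and is a cylinder. Put
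\[
F=\sum_\sigma(-1)^{\dim\sigma-1}f^\sigma,
\]
where $\sigma$ runs over the non-zero cones on all of whose rays $\lambda$ is negative.

Let $x$ be a general point with $\lambda(x)<0$. We compute the coefficient of $f_\tau(x)$ in $F(x)$. Write $x=\sum x_i\rho_i$ in terms of generators $\rho_i$ of $\tau$, and put
\[
I=\{i:\lambda(\rho_i)<0\},\qquad J_0=\{i:x_i<0\}.
\]
The coefficient is the sum of $(-1)^{|J|-1}$ over all non-empty $J$ with $J_0\subset J\subset I$. If $I$ is empty, the coefficient is $0$ and $x\notin\tau$. Otherwise $\lambda(\rho_i)=0$ for $i\notin I$, so $\lambda(x)<0$ excludes $J_0=I$. The sum is then $1$ if $J_0=\emptyset$, that is if $x\in\tau$, and $0$ otherwise. Hence $F(x)=f(x)$.
\end{proof}

\begin{lem}\label{lem:det}
For $f\in\mathcal C_d$ and $g\in\mathrm{GL}_N(\Q)$, we have $[f\circ g]=|\det g|\,[f]$. In particular, $Q_d=0$ if $d\ne N$.
\end{lem}

\begin{proof}
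The conjugates of the matrices $\delta_a=\operatorname{diag}(a,1,\dots,1)$ generate $\mathrm{GL}_N(\Q)$. It therefore suffices to treat $g=\delta_a$, where $a$ is $-1$ or a positive integer. By Lemma~\ref{lem:half} we may assume that $f$ vanishes on $\{x_1\ge0\}$. The same lemma gives a representable $F$ which equals $f$ on $\{x_1\le0\}$.

Put $s=v(z_1)$ and $s'=v(1-z_1)$, and omit the arguments $v(z_2),\dots,v(z_N)$ from the notation. For positive integers $a,b$ we have
\begin{align*}
F(as+bs')-F(as)-F(bs')&=f((a+b)s)-f(as)-f(bs),\\
F(s')-F(s'-s)&=f(s)-f(-s).
\end{align*}
Indeed, $F(0)=0$, and at each point either $s=s'<0$, or $s>0=s'$, or $s=0\le s'$. Both identities are immediate in each case.

Each term on the left is the pull-back of a representable function by a dominant rational map, such as $z_1\mapsto z_1^a(1-z_1)^b$. Hence $a\mapsto[f\circ\delta_a]$ is additive on positive integers, and $[f\circ\delta_{-1}]=[f]$. This proves the formula. Taking $g=2\cdot\mathrm{id}$ gives $2^d[f]=2^N[f]$.
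\end{proof}

\begin{lem}\label{lem:crit}
We have $Q_N=0$.
\end{lem}

\begin{proof}
\emph{Step 1: support functions.} For a rational polytope $P$ in the dual of $\R^N$, let $h_P(x)=\max_{a\in P}\langle a,x\rangle$. We claim that the splines which are homogeneous of degree $j$ are spanned by the $h_\Delta^j$, with $\Delta$ a rational simplex of any dimension.

On a projective simplicial fan, every spline is a polynomial in piecewise linear functions \cite{Bil}, and these are spanned by support functions. By polarization, the $h_P^j$ span. If $P\cup P'$ is convex, then $h_{P\cup P'}$ and $h_{P\cap P'}$ are the maximum and the minimum of $h_P$ and $h_{P'}$. So
\begin{equation}\label{val}
h_{P\cup P'}^j+h_{P\cap P'}^j=h_P^j+h_{P'}^j .
\end{equation}
Thus $P\mapsto h_P^j$ is a valuation, and inclusion--exclusion over a triangulation proves the claim.

Fix $f\in\mathcal C_N$, and write its partial derivatives as combinations of finitely many $h_\Delta^{N-1}$. Choose $\xi\in\Q^N\setminus\{0\}$ such that the vertices of each of these simplices have distinct \emph{heights} $\langle a,\xi\rangle$. Call any rational simplex with this property \emph{generic}. Its support function is transversal to $\xi$.

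\emph{Step 2: antiderivatives.} Choose a rational linear form $\lambda$ with $\lambda(\xi)=1$, and put
\[
(Iw)(x)=\int_0^{\lambda(x)}w(x-s\xi)\,ds .
\]
Then $\partial_\xi Iw=w$. If $w$ is transversal and homogeneous of degree $j<N$, then $I^{N-j}w\in\mathcal C_N$ by Lemma~\ref{lem:int}. Let $\langle w\rangle\in Q_N$ be its class. By \eqref{cyl}, every $G\in\mathcal C_N$ with $\partial_\xi^{N-j}G=w$ has class $\langle w\rangle$. In particular $\langle w\rangle$ is independent of $\lambda$, and $[f]=\langle\partial_\xi f\rangle$. We record three properties.
\begin{enumerate}
\item[(a)] If $g\in\mathrm{GL}_N(\Q)$ fixes $\xi$, then $\langle w\circ g\rangle=|\det g|\,\langle w\rangle$. This follows from Lemma~\ref{lem:det}.
\item[(b)] If $\ell$ is a linear form and $m=N-j-1\ge1$, then $\langle\ell w\rangle=-m\,\ell(\xi)\langle w\rangle$. Indeed,
\[
\partial_\xi^m\bigl(\ell\,I^mw-m\,\ell(\xi)\,I^{m+1}w\bigr)=\ell w,
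\]
and $I^mw\in\mathcal C_{N-1}$ is representable by Lemma~\ref{lem:det}.
\item[(c)] If $\Delta$ is generic and $\dim\Delta<N$, then $\langle h_\Delta^j\rangle=0$. This is clear for a point. Otherwise choose a rational $u\neq0$ orthogonal to the edges of $\Delta$. It is not a multiple of $\xi$, so we may take $\lambda(u)=0$. Then $I^{N-j}h_\Delta^j$ is polynomial along $u$.
\end{enumerate}

\emph{Step 3: dissection.} We show by induction on $j<N$ that $\langle h_\Delta^j\rangle=0$ for all generic $\Delta$. The case $j=N-1$ gives $[f]=0$. The case $j=0$ is clear, and by (c) we may assume $\dim\Delta=N$.

We have $h_{\Delta+a}=h_\Delta+a$. By (b) and the induction hypothesis, $\langle h_\Delta^j\rangle$ is therefore invariant under rational translations of $\Delta$. Together with (a), this shows that
\[
\kappa(H)=\langle h_\Delta^j\rangle/\vol(\Delta)
\]
depends only on the set $H$ of heights of the vertices, up to translation. Dilating $\Delta$ gives
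\begin{equation}\label{dil}
\kappa(nH)=n^{j-N}\kappa(H)\qquad(n=1,2,\dots).
\end{equation}

So we may assume $H\subset\Z$. If $H$ does not consist of consecutive integers, choose an integer $c\notin H$ between $\min H$ and $\max H$. Cut the edge from the lowest to the highest vertex at height $c$. This divides $\Delta$ into two generic simplices with a common generic facet. Their sets of heights $H',H''$ have smaller diameter than $H$. By \eqref{val} and (c), $\kappa(H)$ is a convex combination of $\kappa(H')$ and $\kappa(H'')$.

By induction on the diameter, $\kappa(H)=\kappa(\{0,\dots,N\})$ for all $H\subset\Z$. Since $j<N$, equation \eqref{dil} forces this common value to be zero.
\end{proof}

Lemmas~\ref{lem:det} and~\ref{lem:crit} complete the induction and prove Theorem~\ref{B}.

\section{Extension from a fan}\label{sec:ext}

Let $\Sigma$ be a simplicial rational fan in $\R^N$, not necessarily complete. Let $\varphi$ be a function on $|\Sigma|$ whose restriction $\varphi_\tau$ to each cone is smooth.

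\subsection{Differentiability}
We say that $\varphi$ is \emph{differentiable} if for every $\omega\in|\Sigma|$ there is a linear form on $\R^N$ which restricts to $d\varphi_\tau(\omega)$ on $\R\tau$ for all $\tau\ni\omega$. This does not depend on the fan structure, and it makes sense for polytopal complexes as well. Equivalently, for every cone $\rho$ and all vectors $u_\tau\in\R\tau$, indexed by the cones $\tau\supset\rho$,
\begin{equation}\label{diff}
\sum_\tau u_\tau=0\quad\Longrightarrow\quad\sum_\tau\partial_{u_\tau}\varphi_\tau=0\ \text{ on }\rho .
\end{equation}

\subsection{Thin Cones}\label{thin}
Let $\sigma\in\Sigma$ have dimension $j\ge1$. Choose rational coordinates $(x,y)\in\R^j\times\R^{N-j}$ in which
\[
\sigma=\{x\ge0,\ y=0\},\qquad \sum_{\tau\supset\sigma}\R\tau=\{y_b=0\text{ for }b>m\}.
\]
For rational $\varepsilon>0$, consider the open convex cone
\[
C_\sigma=\{\,|y|_\infty<\varepsilon\min_i x_i\,\}.
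\]
If $\varepsilon$ is small, then $C_\sigma$ meets no cone $\rho\in\Sigma$ with $\rho\not\supset\sigma$. Indeed, $\rho\cap\sigma\subset\partial\sigma$, and on the polyhedral cone $\rho$ the distance to $\rho\cap\sigma$ is bounded by a constant times the distance to $\sigma$. We fix such an $\varepsilon$.

\begin{lem}\label{lem:ext}
If $\varphi$ is differentiable and polynomial on each cone, then it extends to a $C^1$ spline on $\R^N$.
\end{lem}

\begin{proof}
We treat the cones in order of increasing dimension. At each step we subtract a $C^1$ spline from $\varphi$, so that the remainder $r$ and all differentials $d(r|_\tau)$ vanish along the cones treated so far. For the origin we subtract an affine function. Let $\sigma$ be the next cone. A $C^1$ function which vanishes outside $C_\sigma$ does not disturb the earlier cones.

Let $\mu$ be the maximum of $0$ and the linear forms $\pm2y_b/\varepsilon-c_{i,b,\pm}x_i$, where the $c_{i,b,\pm}$ are pairwise distinct rational numbers in $(0,1]$. For a spline $w$ on $\R^j$ which vanishes outside $\sigma$, put
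\[
\tilde w(x,y)=w\bigl(x-\mu(x,y)\mathbf 1\bigr),\qquad\mathbf 1=(1,\dots,1).
\]
This is a spline on $\R^N$ which extends $w$. It vanishes outside $C_\sigma$, because $\tilde w\ne0$ implies
\[
\min_i x_i>\mu\ge2|y|_\infty/\varepsilon-\min_i x_i .
\]
None of its walls spans a hyperplane containing $\R^j\times\{0\}$. This holds because the constants $c_{i,b,\pm}$ are distinct and non-zero, and the maps $x\mapsto x+c\,x_i\mathbf 1$ are invertible. So finitely many splines $\tilde w$ are transversal to a general rational $\xi\in\relint\sigma$. Note that $C_\sigma+\R_{\ge0}\xi\subset C_\sigma$.

The function $r|_\sigma$ vanishes with its differential on $\partial\sigma$. Its extension by zero is thus a $C^1$ spline $r_0$ on $\R^j$. Choose $\xi$ transversal to the extensions $\widetilde{\partial_ir_0}$, and put
\[
f_0(p)=\int_0^\infty\sum_i\xi_i\,\widetilde{\partial_ir_0}(p-s\xi)\,ds .
\]
Locally in $p$, the integrand vanishes for large $s$. By Lemma~\ref{lem:int} and its proof, $f_0$ is a $C^1$ spline. It vanishes outside $C_\sigma$ and equals $r$ on $\sigma$. After subtracting it, we have $r|_\sigma=0$.

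By differentiability, the $d(r|_\tau)$ along $\sigma$ are now the restrictions of a form $\sum_{b\le m}w_b(x)\,dy_b$. Each $w_b$ is a sum of directional derivatives of the $r|_\tau$. It is therefore continuous and piecewise polynomial on $\sigma$, and it vanishes on $\partial\sigma$. Extend it by zero, choose a new general $\xi$, and put
\[
f_b(p)=\operatorname{sgn}(y_b)\int_0^{|y_b|}\tilde w_b(p-s\xi)\,ds .
\]
This is $C^1$ on each side of $\{y_b=0\}$. On that hyperplane it has value $0$ and differential $\tilde w_b\,dy_b$ from both sides. So it is a $C^1$ spline, and it vanishes outside $C_\sigma$. Subtracting $\sum_{b\le m}f_b$ completes the step. After the last cone, the remainder is zero.
\end{proof}

\begin{prop}\label{prop:ext}
If $\varphi$ is differentiable, then $\varphi=\sum_a\psi_af_a$ on $|\Sigma|$, for finitely many $\psi_a\in C^\infty(\R^N)$ and $C^1$ splines $f_a$.
\end{prop}

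\begin{proof}
Again we treat the cones in order of increasing dimension. This time we make all $\varphi_\tau$ vanish to infinite order along the cones treated so far, and we keep $\varphi$ smooth on the cones of $\Sigma$. Let $\sigma$ be the next cone, with coordinates as in \ref{thin}. If $\sigma=\{0\}$, there are no $x$-coordinates.

The cones containing $\sigma$ project to a fan $\Sigma_\sigma$ in $y$-space. Let $M=\bigoplus_n M_n$ be the graded $\R[y]$-module of differentiable functions on $|\Sigma_\sigma|$ which are polynomial on each cone. It is a submodule of a finite $\R[y]$-module, so it has finitely many homogeneous generators $f_a$. By Lemma~\ref{lem:ext} we may regard them as $C^1$ splines in $y$.

Let $\sum_n\varphi_n(x,y)$ be the Taylor series of $\varphi$ in $y$ along $\sigma$, taken cone by cone. Expanding \eqref{diff} shows that $\varphi_n(x,\cdot)\in M_n$. The resulting map $\sigma\to M_n$ is smooth and vanishes to infinite order on $\partial\sigma$. We extend it by zero to $\R^j$. Using a linear section in each degree, write
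\[
\varphi_n=\sum_a p_{a,n}(x,y)f_a(y).
\]
Here $p_{a,n}$ is a homogeneous polynomial in $y$ of degree $n-\deg f_a$, whose coefficients are smooth functions of $x$ vanishing outside $\sigma$. By Borel's lemma there is $g_a\in C^\infty(\R^N)$ with Taylor series $\sum_np_{a,n}$ along $y=0$. It vanishes to infinite order on $\partial\sigma$.

If $\sigma=\{0\}$, put $\chi=1$. Otherwise let $\theta\in C^\infty(\R)$ be supported in $(-1,1)$ and equal to $1$ near $0$. Put $\chi=\prod_{i,b}\theta(y_b/\varepsilon x_i)$ where all $x_i>0$, and $\chi=0$ elsewhere. This function is smooth away from $\partial\sigma$, and its derivatives are locally bounded by powers of the inverse distance to $\partial\sigma$. Hence $\chi g_a$ is smooth on $\R^N$, and it vanishes outside $C_\sigma$.

It follows that $\sum_a\chi g_af_a$ is smooth on every cone of $\Sigma$ and vanishes to infinite order along the earlier cones. It has the same Taylor series as $\varphi$ along $\sigma$. Subtracting it completes the step.
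\end{proof}

\begin{cor}\label{cor:chart}
Let $T$ be a chart on a neighborhood $W$ of $x\in X$. If $\varphi$ is piecewise smooth and differentiable on $T(W)$, then $\varphi\circ T$ is smooth near $x$.
\end{cor}

\begin{proof}
By \ref{conical} and Proposition~\ref{prop:ext}, we may assume that $\varphi$ is a $C^1$ spline. Write $T=(v(g_i))_i$, and take $p_1,\dots,p_m$ and $P$ from Theorem~\ref{B}. The set $\{c\in K:|c|=1\}$ is infinite. So it contains elements $c_i$ such that no $q_j=p_j(c_1g_1,\dots,c_Ng_N)$ vanishes at $x$. Near $x$ the $q_j$ are invertible, and $\varphi\circ T=P(v(q_1),\dots,v(q_m))$.
\end{proof}

\section{The criterion for smoothness}\label{sec:crit}

The hypothesis of Theorem~\ref{A} provides analytic functions which vary from point to point. To apply Corollary~\ref{cor:chart}, we must show that locally finitely many of them suffice. We do this by stratifying a special fiber.

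\subsection{Setup}\label{setup}
Let $f$ be piecewise smooth, and let $(W,T,\Sigma,\varphi)$ be a conical chart for $f$ at $x$. Let $E$ be the space of functions $\psi\circ T$, with $\psi$ affine on each cone of $\Sigma$. It has a finite basis of PL functions. Choose a model $\fW$ of $W$ on which they are determined. We take $\fW$ to be an admissible blowup of an affine model. It then has a basis of affine open subsets whose generic fibers are rational domains of $W$.

Let $\omega\in\relint\rho$ for some $\rho\in\Sigma$. The Taylor polynomials of order one of $\varphi$ at $\omega$ define a function on the cones containing $\rho$. Giving it slope zero on the remaining rays, we obtain an element $e_\omega\in E$. It depends continuously on $\omega\in\relint\rho$, and $D_yf$ is the germ of $e_{T(y)}$ for all $y\in W$.

In the next two lemmas, $z$ is a point of $\fW_s$ and $Z$ is its closure.

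\begin{lem}\label{lem:const}
The set $P_z=T(\red^{-1}(z))$ is a finite union of relative interiors of $(\Z,\Gamma)$-polytopes. There is a dense open $Z^\circ\subset Z$ with $T(\red^{-1}(Z^\circ))=P_z$.
\end{lem}

\begin{proof}
We may replace $\fW$ by an affine neighborhood $\Spf A$ of $z$. Choose $t_1,\dots,t_s\in A$ which reduce to a transcendence basis of $k(Z)$. Let $W_\eta$ be the fiber of $t=(t_i)$ over the Gauss point $\eta$ of the unit polydisc. It consists of the points whose reduction lies over the generic point of $\A^s_k$.

Choose $a_1,\dots,a_r\in A$ whose reductions generate the ideal of $Z$, and $\varpi\in K^\times$ with $v(\varpi)>0$. The PL function $u=\min\{v(\varpi),v(a_1),\dots,v(a_r)\}$ is positive exactly on $\red^{-1}(Z)$. Hence
\[
\red^{-1}(z)=W_\eta\cap\{u>0\}.
\]
Put $h=(T,u)$. The field $\sH(\eta)$ has value group $\Gamma$, so $h(W_\eta)$ is a finite union of $(\Z,\Gamma)$-polytopes. This gives the first assertion.

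The set $h^{-1}(h(W_\eta))$ is a compact strictly analytic domain. It is thus the generic fiber of an open subset $\fU'$ of a blowup $\fW'$. Since reduction is surjective, $\fU'$ contains all points of $\fW'_s$ over the generic point of $\A^s_k$. By Chevalley's theorem, it contains all points over some dense open $O\subset\A_k^s$.

Let $Z^\circ$ be the part of $Z$ over $O$. If $\red(y)\in Z^\circ$, then $h(y)=h(y')$ for some $y'\in W_\eta$. We have $u(y')>0$, so $\red(y')=z$.
\end{proof}

\begin{lem}\label{lem:spread}
Let $e$ be a PL function determined on $\fW$ which is linear at some point $y\in\red^{-1}(z)$. Then there are $n\ge1$, a dense open $Z^\circ\subset Z$, and $g,g'\in\sO(W)$ not vanishing at $x$, such that $ne=v(g)-v(g')$ on a neighborhood of $\red^{-1}(Z^\circ)$.
\end{lem}

\begin{proof}
We use the notation $\fU_\beta,\gamma_\beta$ of \ref{models}, and we consider only indices with $z\in\fU_\beta$. After passing to a multiple, $e=v(g_0)$ near $y$. Let $\sigma_\beta\in\widetilde\sH(y)$ be the reduction of $g_0/\gamma_\beta$. By \eqref{integral}, the elements $\sigma_\beta^{\pm1}$ are integral over $\sO(Z\cap\fU_\beta)$.

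The ratios $\sigma_\beta/\sigma_\alpha=(\gamma_\alpha/\gamma_\beta)(z)$ lie in $k(Z)$. Hence all $\sigma_\beta$ generate the same finite extension of $k(Z)$. Take norms down to $k(Z)$, and multiply $e$ by the degree of this extension. We obtain $s_\beta\in k(Z)^\times$ such that
\[
s_\beta/s_\alpha=(\gamma_\alpha/\gamma_\beta)(z),\qquad s_\beta^{\pm1}\text{ are integral over }\sO(Z\cap\fU_\beta).
\]

Fix $\alpha$. Choose an affine neighborhood $\fU\subset\fU_\alpha$ of $z$ on which $s_\alpha$ lifts to a unit $a$, and whose generic fiber $U$ is a rational domain. There are $g,g'\in\sO(W)$, invertible on $U$, with
\[
\Bigl|\frac{g}{g'a\gamma_\alpha}-1\Bigr|<1\quad\text{on }U.
\]
Adding small constants, we arrange that $g(x)g'(x)\neq0$. Put $Z^\circ=Z\cap\fU$.

Let $y'\in U_\beta$ have reduction $z'\in Z^\circ$. The reduction of $g/(g'\gamma_\beta)$ at $y'$ is the value of $s_\beta$ at $z'$. The integral equations for $s_\beta^{\pm1}$ specialize at $z'$. By \eqref{integral}, we get $v(g/g')=v(\gamma_\beta)=e$ near $y'$ in $U_\beta$. The $U_\beta$ containing $y'$ cover a neighborhood of $y'$, and the lemma follows.
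\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The condition is necessary by \ref{conical}. Assume it holds, and fix $x$ and the data of \ref{setup}.

For $z\in\fW_s$, let $E_z\subset E$ be spanned by those integral combinations of our basis which are linear at some point of $\red^{-1}(z)$. The residue map at a point is defined over $\Q$, and so is its kernel. Hence $E_z$ contains every element of $E$ which is linear at some point of $\red^{-1}(z)$. By hypothesis, $e_\omega\in E_z$ for all $\omega\in P_z$.

Apply Lemma~\ref{lem:const} to $z$, and Lemma~\ref{lem:spread} to a basis of $E_z$. We get a dense open $Z^\circ$ in the closure of $z$ and finitely many $g_i\in\sO(W)$, not vanishing at $x$, with the following property:
\begin{itemize}
\item[$(*)$] for each $\omega\in T(\red^{-1}(Z^\circ))$, the function $e_\omega$ equals one linear combination of the $v(g_i)$ on a whole neighborhood of $\red^{-1}(Z^\circ)$.
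\end{itemize}
By noetherian induction, $\fW_s$ is a finite disjoint union of such sets $Z^\circ$.

For every closed $C\subset\fW_s$ there is a PL function which is positive exactly on $\red^{-1}(C)$, namely the valuation of a finitely generated open ideal defining $C$. By \ref{functions}, we can choose a chart $T'$ on a smaller neighborhood $W'$ of $x$ with two properties. Its coordinates include those of $T$ and all the $v(g_i)$. Moreover, the PL functions attached to the closed sets $Z$ and $Z\setminus Z^\circ$, for all strata, factor through $T'$. Then each fiber of $T'$ reduces into a single stratum.

Write $f=\varphi'\circ T'$, where $\varphi'$ is the pull-back of $\varphi$ by the projection. Let $\omega'\in T'(W')$ project to $\omega$. By $(*)$ there is a linear form $\ell$ with $e_\omega=\ell\circ T'$ near the fiber over $\omega'$. As $W'$ is compact, this equality holds over a neighborhood of $\omega'$. So the Taylor polynomials of order one of $\varphi'$ at $\omega'$ are all restrictions of $\ell$. Thus $\varphi'$ is differentiable, and $f$ is smooth near $x$ by Corollary~\ref{cor:chart}.
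\end{proof}

\section{Traces and fiber integrals}\label{sec:fib}

Let $\pi\colon X\to S$ be finite and flat. The \emph{trace} of a function $f$ on $X$ is
\[
(\Tr f)(s)=\sum_{\pi(x)=s}m_xf(x),\qquad m_x=\dim_{\sH(s)}\sO_{X_s,x}.
\]

\begin{thm}\label{thm:trace}
The trace of a piecewise smooth function is piecewise smooth. The trace of a smooth function is smooth.
\end{thm}

\begin{proof}
Fix $s_0\in S$. After shrinking $S$ to an affinoid neighborhood, we may treat the points over $s_0$ separately. So assume that there is a single one, $x_0$, that $\pi_*\sO_X$ is free of rank $d$, and that $f=\varphi\circ T$ for a chart $T=(v(g_i))_i$ on $X$. Let $M(s)$ be the multiset of the $d$ points $T(x)$ with $\pi(x)=s$, counted with the multiplicities $m_x$.

For $u\in\Z^N$, let $\lambda_{u,1}\le\dots\le\lambda_{u,d}$ be the values of $\langle u,\cdot\rangle$ on $M(s)$. They are the valuations of the roots of the characteristic polynomial of $g^u=\prod g_i^{u_i}$. Its extreme coefficients are units. The Newton polygon therefore shows that the $\lambda_{u,j}$ are rational multiples of PL functions on $S$.

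Choose a finite set $\mathcal U\subset\Z^N$ containing the standard basis $u_1,\dots,u_N$, such that on any set of at most $2d$ points some $u\in\mathcal U$ is injective. Sufficiently many vectors $(1,j,\dots,j^{N-1})$ ensure this. A multiset of $d$ points is determined by its images under all $u\in\mathcal U$.

For a family $(\sigma_u)_{u\in\mathcal U}$ of permutations of $\{1,\dots,d\}$, put $p_j=(\lambda_{u_i,\sigma_{u_i}(j)})_{i=1,\dots,N}$. Consider the set where
\[
\langle u,p_j\rangle=\lambda_{u,\sigma_u(j)}\qquad\text{for all }u\in\mathcal U\text{ and all }j .
\]
These finitely many sets are compact strictly analytic domains, and they cover $S$. On each of them $M(s)=\{p_1(s),\dots,p_d(s)\}$, so $\Tr f=\sum_j\varphi(p_j)$. Hence $\Tr f$ is piecewise smooth.

Suppose that $\varphi$ is smooth, and let $\ell$ be its Taylor polynomial of order one at $T(x_0)$. On every piece containing $s_0$, we have $p_j(s_0)=T(x_0)$ for all $j$. Therefore $D_{s_0}\Tr f=\Tr(\ell\circ T)$. This is linear, since $\Tr v(g_i)$ is the valuation of the norm of $g_i$. As $s_0$ was arbitrary, Theorem~\ref{A} applies.
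\end{proof}

\begin{cor}\label{cor:descent}
Let $\pi\colon X\to S$ be surjective, and either finite flat or \'etale. A function $f$ on $S$ is smooth if and only if $f\circ\pi$ is smooth.
\end{cor}

\begin{proof}
An \'etale morphism is locally finite flat. In the finite flat case $\Tr(f\circ\pi)=\deg(\pi)f$, and the degree is locally constant.
\end{proof}

We now prove Theorem~\ref{C}. Flatness means here that all maps $\sO_{S,\pi(x)}\to\sO_{X,x}$ are flat.

\begin{proof}[Proof of Theorem~\ref{C}]
\emph{Step 1: reduction to a torus.} Fix $s_0\in S$. By a partition of unity, we may assume that $\omega$ has compact support in the interior $U$ of the domain of a chart, and that it is the product of a smooth function and a form $d'x_I\wedge d''x_J$ of that chart.

On an $n$-dimensional subspace of $\R^N$, the form $d'x_I\wedge d''x_J$ is given by a product of two Pl\"ucker coordinates. The degree two part of the homogeneous coordinate ring of the Grassmannian is an irreducible representation of $\mathrm{GL}_N$. It is therefore spanned by the squares of the functions $u_1\wedge\dots\wedge u_n$ with $u_i\in\Z^N$. Only the restrictions of $\omega$ to the fibers matter, so we may assume that
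\begin{equation}\label{shape}
\omega=\psi\cdot d'v(g_1)\wedge d''v(g_1)\wedge\dots\wedge d'v(g_n)\wedge d''v(g_n),
\end{equation}
with $g_i\in\sO(U)^\times$ and with $\psi$ smooth and compactly supported in $U$.

Put $Y=S\times\Gm^{n,\an}$ and $G=(\pi,g_1,\dots,g_n)\colon U\to Y$. Let $\iota\colon S\times\R^n\to Y$ be the continuous map which parametrizes the skeletons of the fibers. It is given by
\begin{equation}\label{gauss}
v\Bigl(\sum_ua_uz^u\Bigr)(\iota(s,y))=\min_u\bigl\{v(a_u(s))+\langle u,y\rangle\bigr\}.
\end{equation}
The fibers of $G$ over the points $\iota(s,y)$ have dimension zero. By the definition of the integral (\cite[\S3]{CLD}, see also \cite[\S\S4,\,11]{GJR}), we have
\[
\int_{X_s}\omega=\int_{\R^n}\Psi(\iota(s,y))\,dy,\qquad
\Psi(\zeta)=\sum_{G(x)=\zeta}\dim_{\sH(\zeta)}(\sO_{G^{-1}(\zeta),x})\,\psi(x).
\]

\emph{Step 2: $\Psi$ is smooth near each $\zeta=\iota(s,y)$.} Let $G(x)=\zeta$. The morphism $G$ is quasi-finite at $x$ and has no boundary. Hence it is finite at $x$ \cite[Corollary~3.1.10]{Ber}.

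Since $Y\to S$ has no boundary, the local homomorphism $\sO_{Y,\zeta}/\mathfrak m_s\sO_{Y,\zeta}\to\sO_{Y_s,\zeta}$ is flat. This is \cite[Theorem~6.3.3]{Duc18}, applied over the closed subspace defined near $s$ by $\mathfrak m_s$. The target is a field, so the source is a field. As $\sO_{X,x}$ is flat over $\sO_{S,s}$, the fiberwise criterion for flatness shows that it is flat over $\sO_{Y,\zeta}$.

Only finitely many points over $\zeta$ lie in $\supp\psi$. They have disjoint neighborhoods which are finite flat over a common neighborhood $V$ of $\zeta$. For $V$ small, these cover $G^{-1}(V)\cap\supp\psi$. So $\Psi$ is smooth on $V$ by Theorem~\ref{thm:trace}.

\emph{Step 3: integration in $y$.} Near $\zeta=\iota(s_0,y_0)$, the function $\Psi$ is a $C^\infty$-function of the valuations of finitely many units. Changing a unit by a factor close to $1$ at $\zeta$ does not change its valuation near $\zeta$. Quotients of Laurent polynomials over $\sO_{S,s_0}$ are dense in $\sH(\zeta)$. Hence, near $\zeta$,
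\[
\Psi=\varphi(v(q_1),\dots,v(q_m)),\qquad q_i=\sum_ua_{i,u}z^u,
\]
with $\varphi\in C^\infty(\R^m)$. We may drop the coefficients which vanish at $s_0$, so that all $a_{i,u}$ are units near $s_0$.

The function $\Psi\circ\iota$ has compact support. By \eqref{gauss} and a partition of unity in $y$, the fiber integral is, near $s_0$, a finite sum of functions $\Phi\bigl((v(a_{i,u}))_{i,u}\bigr)$, where
\[
\Phi(A)=\int_{\R^n}\rho(y)\,\varphi\Bigl(\bigl(\min_u\{A_{i,u}+\langle u,y\rangle\}\bigr)_{i}\Bigr)\,dy,\qquad\rho\in C^\infty_c(\R^n).
\]

The integrand is smooth on the cones of a rational fan in $(A,y)$-space. Integrating out one variable preserves this property. Indeed, where the crossing times of the walls are in a fixed order, the result is a sum of integrals of smooth functions between linear bounds. So $\Phi$ is piecewise smooth.

For each $A$ and almost all $y$, every minimum is attained at a single $u$. By dominated convergence, $\Phi$ is of class $C^1$. Corollary~\ref{cor:chart} now shows that the fiber integral is smooth near $s_0$.
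\end{proof}

\subsection{Deligne Pairings}
Let $\pi\colon X\to S$ be proper and flat of pure relative dimension $n$. Let $L_0,\dots,L_n$ be line bundles on $X$ with smooth metrics, and let $t_i$ be a section of $L_i$. Put $X_0=X$ and $X_{i+1}=X_i\cap\{t_i=0\}$. Assume that $X_i$ is flat over $S$ of pure relative dimension $n-i$, and that $X_{n+1}$ is empty. The \emph{local height} of these data is the function
\[
\lambda(s)=-\sum_{i=0}^n\int_{X_{i,s}}\log\|t_i\|\;c_1(L_{i+1})\wedge\dots\wedge c_1(L_n).
\]
For projective $\pi$, this is the formula which defines $-\log\|\langle t_0,\dots,t_n\rangle\|$ for the metric on the Deligne pairing; compare \cite{BE,YZ}. For $n=0$ it defines the metric on the norm of $L_0$.

\begin{cor}\label{cor:deligne}
The local height $\lambda$ is smooth on $S$. In particular, norms and Deligne pairings of smooth metrics are smooth.
\end{cor}

\begin{proof}
Put $\omega=c_1(L_{i+1})\wedge\dots\wedge c_1(L_n)$ on $X_i$. Locally, and on all fibers at once, $\omega$ is a sum of forms of the shape \eqref{shape}. The restrictions of such a form to the fibers are supported in the closed set $G^{-1}(\iota(S\times\R^{n-i}))$. This set does not meet $X_{i+1}$, whose fibers have dimension less than $n-i$.

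So $\omega$ vanishes on all fibers in a neighborhood of $X_{i+1}$. Locally over $S$, we can therefore multiply $\log\|t_i\|$ by a smooth function vanishing near $X_{i+1}$, without changing the integrals. Now Theorem~\ref{C} applies.
\end{proof}

\section{Regularity}\label{sec:reg}

In this section $K$ and $X$ are as in Theorem~\ref{D}, and $n=\dim X\ge1$. We use the following result of Chambert-Loir and Ducros \cite[\S\S5.6,\,6.9]{CLD}. For PL functions $u_1,\dots,u_n$, the product $d'd''u_1\wedge\dots\wedge d'd''u_n$ is defined by writing each $u_i$ as a difference of convex functions in a chart, and approximating these uniformly by smooth convex functions. It is a locally finite sum of point masses. If $\widetilde\sH(x)$ has transcendence degree $n$ over $k$, its mass at $x$ is the intersection number of the residues of the $u_i$. This extends to real linear combinations.

\begin{lem}\label{lem:harm}
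Let $f$ be piecewise smooth with $d'd''[f]=[d'_{\rm P}d''_{\rm P}f]$. If $\widetilde\sH(x)$ has transcendence degree $n$ over $k$, then $e=D_xf$ is harmonic at $x$.
\end{lem}

\begin{proof}
Let $u_2,\dots,u_n$ be PL germs at $x$, and put $\mu=d'd''e\wedge d'd''u_2\wedge\dots\wedge d'd''u_n$. Choose a chart $T$ on a neighborhood $W$ of $x$ such that $f=\varphi\circ T$, the $u_i$ factor through $T$, and $\mu$ has no mass on $W\setminus\{x\}$. By \cite[Proposition~3.4.4]{CLD}, we can also arrange that $T(x)\notin T(\partial W)$.

Near $T(x)$ the weighted complex $T(W)$ is balanced. By the tropical Poincar\'e--Lelong formula \cite[Theorem~0.1]{GK}, the current $d'd''[\varphi]-[d'_{\rm P}d''_{\rm P}\varphi]$ is integration over the cells of dimension $n-1$. The weight on each cell is a fixed linear combination of first derivatives of $\varphi$. By hypothesis these weights vanish near $T(x)$. Their values at $T(x)$ are the corresponding weights for $e$. Hence $d'd''[e]$ vanishes on the pull-back of every form on $\R^N$ with support close to $T(x)$.

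Apply this to $\chi\,d'd''\psi_2\wedge\dots\wedge d'd''\psi_n$, where $\chi$ is a bump function at $T(x)$ and the $\psi_i$ approximate the $u_i$ as above. In the limit we get $\mu(\{x\})=0$.

So the residue of $e$, viewed on a projective model, has intersection number zero with any $n-1$ line bundles. By the Hodge index theorem it is numerically trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
A smooth function satisfies the equation by Stokes' formula. Conversely, assume the equation, and fix $x\in X$. We use the notation of \ref{setup}. Let $z=\red(x)$, with closure $Z$. We claim that $L_{e_\omega}$ is numerically trivial on $Z$ for every $\omega\in P_z$.

By Lemma~\ref{lem:const}, the points of $(\sqrt\Gamma)^N$ are dense in $P_z\cap\relint\rho$ for each cone $\rho$. By continuity, we may assume that $\omega$ is such a point. Then $T^{-1}(\omega)$ is a strictly analytic domain. It is the generic fiber of an open subset $\fU'$ of a blowup of $\fW$, and $\fU'_s$ has pure dimension $n$.

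Some component of $\fU'_s$ contains a point over $z$. Let $y$ reduce to the generic point of this component. Then $T(y)=\omega$, and $e_\omega$ is harmonic at $y$ by Lemma~\ref{lem:harm}. The closure of $\red(y)$ in $\fW_s$ contains $Z$. This proves the claim.

The variety $Z$ is proper over $\overline{\mathbb F}_p$, so its numerically trivial line bundles are torsion. Taking $\omega=T(x)$, we see that $D_xf$ has residue zero and is therefore linear. By Theorem~\ref{A}, $f$ is smooth.
\end{proof}

\section{Weakly smooth functions and abelian varieties}\label{sec:ex}

In this section $K$ is algebraically closed. We use that pull-back along a proper surjection onto a normal variety is injective on $\Pic\otimes\R$.

\begin{eg}\label{eg:weak}
Assume that $k$ has characteristic different from $2$ and is not algebraic over a finite field. Let $C\colon b^2=P(a)$ be an elliptic curve with good reduction $\tilde C$. Let $\eta\in C^\an$ reduce to the generic point, and let $Q\in\tilde C(k)$ have infinite order. Choose a PL germ $h_0$ at $\eta$ with residue $\sO(Q)$, and put $h=h_0-[-1]^*h_0$. Then $h$ is odd and harmonic, $h(\eta)=0$, and the residue of $h$ is non-zero.

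Consider the finite flat map of degree two
\[
\pi\colon(C\setminus\{0\})\times\A^1\longrightarrow\A^2,\qquad(a,b,z)\longmapsto(a,b+z).
\]
Its involution is $(a,b,z)\mapsto(a,-b,z+2b)$. Let $x_r$ be the point over $\eta$ given by the Gauss norm with $v(z)=r$. Then $x_0$ is the unique preimage of the Gauss point $\zeta$ of $\A^{2,\an}$, and $\pi$ is \'etale at $x_0$. The function
\[
f=h\cdot v\Bigl(\frac z{z+2b}\Bigr)
\]
is weakly smooth near $x_0$ and invariant under the involution. So $f=f_0\circ\pi$ with $f_0=\frac12\Tr f$.

For small $r>0$ we have $D_{x_r}f=r\,h$, whose residue is non-zero. Thus $f$ is not smooth on any neighborhood of $x_0$. On the other hand, every harmonic germ at $\zeta$ is linear, because numerically trivial line bundles on smooth projective rational surfaces are trivial. If $f_0$ were weakly smooth near $\zeta$, it would therefore be smooth there, and $f$ would be smooth near $x_0$.

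Hence $f_0$ is not weakly smooth. Theorem~\ref{thm:trace} and Corollary~\ref{cor:descent} both fail for weakly smooth functions.
\end{eg}

\subsection{Canonical Metrics}
We recall the uniformization of an abelian variety $A$ from \cite[\S4]{Gub} and \cite[\S16]{GJR}. Locally, $A^\an$ is isomorphic to its Raynaud extension $G^\an$. This is an extension of an abelian variety $B$ with good reduction $\tilde B$ by a torus with character lattice $M$. The extension class of the reduction is a homomorphism
\[
c\colon M\longrightarrow\Pic^0(\tilde B).
\]

Let $\trop\colon G^\an\to\operatorname{Hom}(M,\R)$ be the canonical tropicalization. For $u\in M$, the function $h_u=\langle u,\trop\rangle$ is PL, and its residue at any point is, up to a fixed sign, the pull-back of $c(u)$. The map $\trop$ has a continuous section $\omega\mapsto x_\omega$, whose values lie over the generic point of $\tilde B$.

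For a canonical metric on an ample line bundle and a local frame $t$, we have
\[
-\log\|t\|=\beta(\trop,\trop)+e.
\]
Here $\beta$ is a definite symmetric bilinear form, and $e$ is a real linear combination of PL functions.

Recall from \cite[\S9]{GK} that a piecewise smooth metric is a \emph{$\delta$-metric} if locally, in some chart, $d'_{\rm P}d''_{\rm P}\log\|t\|$ is the restriction of a form $\sum c_{ij}\,d'x_i\wedge d''x_j$ on $\R^N$ with piecewise smooth, hence continuous, coefficients.

\begin{proof}[Proof of Theorem~\ref{E}]
If $c$ is torsion, then all $h_u$ are locally linear. So in a suitable chart $d'_{\rm P}d''_{\rm P}\log\|t\|$ has constant coefficients, and the metric is a $\delta$-metric.

Conversely, suppose that it is a $\delta$-metric. Choose a chart $T$ at $x_0$ as in the definition, through which $\trop$ factors. On every cell containing $T(x_0)$, the pull-back of $\beta$ is the restriction of one bilinear form $\beta'$ on $\R^N$, determined by the values of the $c_{ij}$ at $T(x_0)$. Since $\trop(x_0)=0$, we get
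\[
f:=\beta(\trop,\trop)=\beta'\bigl(T-T(x_0),\,T-T(x_0)\bigr)
\]
near $x_0$. Hence $f$ is smooth near $x_0$, and $D_{x_\omega}f$ is linear for all small $\omega$.

Up to an additive constant, $D_{x_\omega}f=h_u$ with $u=2\beta(\omega,\cdot)\in M\otimes\R$. So $c(u)=0$ in $\Pic(\tilde B)\otimes\R$. As $\beta$ is non-degenerate, these $u$ span $M\otimes\R$. Thus $c$ is torsion.

For the abelian threefold of \cite[\S17]{GJR}, some $h_u$ is not smooth. Hence $c$ is not torsion there, and the canonical metrics on its ample line bundles are not $\delta$-metrics.
\end{proof}

\end{document}
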